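\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WH}{\mathrm{W_1H}}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian concentration and the log-Sobolev inequality]{The sharp link between Gaussian concentration and the log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a weighted Riemannian manifold with $\mathrm{Ric}+\mathrm{Hess}(V)\geqslant -K$, Otto and Villani derived the log-Sobolev inequality (LSI) with constant $8\rho/(\rho-K)^2$ from Talagrand's quadratic transportation inequality with parameter $\rho>K$. We prove that the $L^1$ transportation inequality, which is plain Gaussian concentration, gives the same constant, and even the corresponding Gaussian isoperimetric inequality. The constant is optimal for all $\rho>K\geqslant0$. This is the sharp form of a theorem of E.~Milman. In nonnegative curvature, the concentration and log-Sobolev constants differ by a factor of at most $4$.

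We then show that the conclusion cannot be raised to the level of Caffarelli's contraction theorem. There is a log-concave measure in the plane which is a Lipschitz image of the Gaussian measure, and whose Brenier map from the Gaussian measure is not Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how much of the Bakry-\'Emery theory survives when positive curvature is replaced by Gaussian concentration and a lower curvature bound.

Throughout, $E$ is a connected complete Riemannian manifold with distance $d$, and $\mu(\mathrm{d}x)=e^{-V(x)}\mathrm{d}x$ is a probability measure with $V\in C^2(E)$. We write $\mu f=\int f\dd\mu$, $\mathrm{L}=\Delta-\nabla V\cdot\nabla$ and $\mathcal{E}[f]=\mu|\nabla f|^2$. The curvature condition is
\begin{equation}\label{eqRic}
 \mathrm{Ric}+\mathrm{Hess}(V)\geqslant -K\,\mathrm{Id},\qquad K\geqslant0 ,
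\end{equation}
and the LSI with constant $C$ is
\begin{equation}\label{eqLSI}
 \mathrm{Ent}(f^2):=\mu(f^2\log f^2)-\mu f^2\log\mu f^2\leqslant C\,\mathcal{E}[f].
\end{equation}
We say that $\WH(\rho)$ holds if every $1$-Lipschitz function $f$ is integrable and
\begin{equation}\label{eqW1H}
 \mu\, e^{\tau(f-\mu f)}\leqslant e^{\tau^2/(2\rho)},\qquad \tau\in\R .
\end{equation}
By Bobkov-G\"otze \cite{BG}, this is the transportation-entropy inequality $W_1(\nu,\mu)^2\leqslant\frac2\rho H(\nu|\mu)$. With $W_2$ in place of $W_1$ it becomes the stronger inequality $\mathrm{W_2H}(\rho)$ of Talagrand. Herbst's argument shows that (\ref{eqLSI}) implies $\WH(2/C)$.

Under (\ref{eqRic}) there are three known ways to go back. Wang \cite{Wang} obtained the LSI from sufficiently strong Gaussian integrability of $d(\cdot,x_0)$, and Cattiaux-Guillin-Wu \cite{CGW} obtained it from the Lyapunov condition
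\begin{equation}\label{eqLya}
 \mathrm{L}W\leqslant(-c\,d^2(\cdot,x_0)+b)W,\qquad W>0 .
\end{equation}
Liu \cite{Liu} proved that (\ref{eqLya}) is also necessary. These criteria refer to a base point, and the resulting constants grow with the dimension even for the Gaussian measure. Otto-Villani \cite{OV} used their HWI inequality to deduce (\ref{eqLSI}) with $C=8\rho/(\rho-K)^2$ from $\mathrm{W_2H}(\rho)$, $\rho>K$. Here the constant is dimension-free, but the hypothesis is hard to check. Finally, E.~Milman \cite{M10,M12} showed that Gaussian concentration is enough for a dimension-free LSI, and for Gaussian isoperimetry. Other proofs are due to Ledoux \cite{L11} and, for the LSI, to Gozlan-Roberto-Samson \cite{GRS}. These arguments do not yield optimal constants.

We show that nothing at all is lost when $W_2$ is replaced by $W_1$. Let $\mu^+$ be the Minkowski boundary measure, and $I(v)=\inf\{\mu^+(A):\mu(A)=v\}$ the isoperimetric profile. Denote by $I_\gamma$ the profile of the standard Gaussian measure. For $0<v<1$ set
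\[
 \lambda(v)=\frac{1}{1-2v}\log\frac{1-v}{v},\quad \lambda(\tfrac12)=2,\qquad U(v)=v(1-v)\sqrt{2\lambda(v)} .
\]

\begin{theorem}\label{thmMain}
Suppose (\ref{eqRic}) and $\WH(\rho)$ hold with $\rho>K$. Then
\begin{equation}\label{eqIso}
 I(v)\geqslant\frac{\rho-K}{2\sqrt\rho}\,U(v)\geqslant\frac{\rho-K}{2\sqrt\rho}\,I_\gamma(v),\qquad 0<v<1,
\end{equation}
and the LSI (\ref{eqLSI}) holds with $C=8\rho/(\rho-K)^2$.
\end{theorem}

\begin{proposition}\label{propSharp}
For every $\rho>K\geqslant0$, the constants $(\rho-K)/(2\sqrt\rho)$ and $8\rho/(\rho-K)^2$ are optimal, already for $E=\R$.
\end{proposition}

Combining Theorem \ref{thmMain} with the tensorization of the LSI and Herbst's argument gives

\begin{corollary}
Under the assumptions of Theorem \ref{thmMain}, $\mu^{\otimes n}$ satisfies $\WH\big((\rho-K)^2/(4\rho)\big)$ on the Riemannian product $E^n$ for every $n$. If $K=0$, the best constants in (\ref{eqLSI}) and (\ref{eqW1H}) satisfy $2/\rho\leqslant C\leqslant 8/\rho$.
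\end{corollary}

Positive curvature implies the LSI \cite{BE} and Gaussian isoperimetry \cite{BL}. In $\R^n$ both follow from a third statement, Caffarelli's theorem \cite{Caf} that the Brenier map from the standard Gaussian measure $\gamma_n$ to $\mu$ is Lipschitz. Lipschitz bounds for this map are also known for compactly supported log-concave targets, see Gwozdz \cite{Gw}. The preprint \cite{OAI} proves Bizeul's conjecture \cite{Biz} that subgaussian log-concave measures satisfy a dimension-free LSI. It is then natural to ask whether Caffarelli's theorem extends to all these measures. It does not, even with a constant depending on the measure.

\begin{theorem}\label{thmBrenier}
Let $D=\{(x,y)\in\R^2:\ y>0,\ |x|<y/\sqrt{1+y}\}$ and
\[
 \mu(\mathrm{d}x\dd y)=\tfrac12\sqrt{1+y}\;e^{-y^2/2}\,\mathbf{1}_D(x,y)\dd x\dd y .
\]
Then $\mu$ is a log-concave probability measure, and it is the image of $\gamma_2$ under a $2$-Lipschitz map. In particular it satisfies the LSI. But the Brenier map from $\gamma_2$ to $\mu$ is not Lipschitz.
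\end{theorem}

Let us be precise about what is new. The implication in Theorem \ref{thmMain}, with some dimension-free constant, is E.~Milman's. So is the plan of proving it by applying the Heintze-Karcher inequality to an isoperimetric minimizer, which goes back to Gromov. Our contribution is the optimal constant. To reach it at every volume, we fix the mean curvature of the minimizer by a touching argument, and then compare the mean distances to its boundary on the two sides with the two-point inequality of Kearns-Saul \cite{KS}. Theorem \ref{thmBrenier} concerns the Brenier map only. We do not decide whether every subgaussian log-concave measure is a Lipschitz image of a Gaussian measure under some other map with a dimension-free constant.

Sections \ref{secMain}, \ref{secSharp} and \ref{secBrenier} contain the proofs of Theorem \ref{thmMain}, Proposition \ref{propSharp} and Theorem \ref{thmBrenier}.

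\section{Proof of Theorem \ref{thmMain}}\label{secMain}

Curvature enters only through the first lemma.

\begin{lemma}\label{lemHK}
Assume (\ref{eqRic}). The profile $I$ is continuous on $(0,1)$ and $I(v)=I(1-v)$. For every $v\in(0,1)$ there are a Borel set $A$ with $\mu(A)=v$ and a number $H\in\R$ such that for all $t>0$
\begin{align}
 \mu\{x\in A^c: d(x,A)\leqslant t\}&\leqslant I(v)\int_0^te^{Hs+Ks^2/2}\dd s,\label{eqHK1}\\
 \mu\{x\in A: d(x,A^c)\leqslant t\}&\leqslant I(v)\int_0^te^{-Hs+Ks^2/2}\dd s.\label{eqHK2}
\end{align}
\end{lemma}

\begin{proof}
For continuity and symmetry see \cite[Section 6]{M09} and \cite{M10}. The set $A$ is an isoperimetric minimizer, and $H$ is the constant weighted mean curvature of the regular part of its boundary. The two bounds are Morgan's weighted Heintze-Karcher inequality \cite{Morgan} on the two sides of this boundary, see \cite{M10,M15}.
\end{proof}

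Concentration enters only through the second lemma.

\begin{lemma}\label{lemKS}
Assume $\WH(\rho)$. If $\mu(A)=v\in(0,1)$, then
\[
 G(A):=\frac1{1-v}\int_{A^c}d(x,A)\dd\mu+\frac1v\int_Ad(x,A^c)\dd\mu\leqslant\sqrt{2\lambda(v)/\rho}.
\]
Moreover, $I_\gamma\leqslant U$.
\end{lemma}

\begin{proof}
The function $f=d(\cdot,A^c)-d(\cdot,A)$ is $1$-Lipschitz, and its means on $A$ and $A^c$ differ by $G=G(A)$. Jensen's inequality on each of these sets and (\ref{eqW1H}) give
\[
 ve^{\tau(1-v)G}+(1-v)e^{-\tau vG}\leqslant e^{\tau^2/(2\rho)} .
\]
If $v=\frac12$, let $\tau\to0$. Otherwise put $r=\log\frac{1-v}{v}$ and, as in \cite{KS}, take $\tau=2r/G$. The left side equals $e^{(1-2v)r}$, so $\rho G^2\leqslant2r/(1-2v)$.

A half-line under $\gamma_1$ has $G=I_\gamma(v)/(v(1-v))$. Since $\gamma_1$ satisfies $\WH(1)$, this gives $I_\gamma\leqslant U$.
\end{proof}

The last lemma is a calculation. For $0<v\leqslant\frac12$ write $r=\log\frac{1-v}{v}\geqslant0$, so that $1-2v=\tanh\frac r2$. We use the notation
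\begin{gather*}
 \lambda=r\coth\frac r2,\qquad \dot\lambda=\frac{\mathrm{d}\lambda}{\mathrm{d}r}=\frac{\sinh r-r}{\cosh r-1},\qquad \eta=r-\frac{\dot\lambda}{2},\\
 \alpha=v\lambda=\frac{r}{e^r-1},\qquad \beta=(1-v)\lambda=\alpha+r=\alpha e^r .
\end{gather*}
At $r=0$ these are $\lambda=2$, $\dot\lambda=\eta=0$ and $\alpha=\beta=1$. We have $0\leqslant\dot\lambda\leqslant1$ because $1-e^{-r}\leqslant r$, and $\dot\lambda\leqslant r/3$ by comparing power series. Hence $\frac56r\leqslant\eta\leqslant r<\beta$. Put $\ell=\sqrt{2\lambda}$. Since $\mathrm{d}r/\mathrm{d}v=-1/(v(1-v))$,
\begin{equation}\label{eqU}
 \tfrac12\,\ell\,U(v)=v(1-v)\lambda,\qquad \tfrac12\,\ell\,U'(v)=\eta .
\end{equation}

\begin{lemma}\label{lemCalc}
For $0<v\leqslant\frac12$,
\begin{gather}
 \int_0^1(1-s)e^{\lambda s^2-1}\dd s\leqslant\int_0^1(1-s)e^{\eta s}\dd s,\label{eqA}\\
 2\lambda\int_0^1\frac{u(1-u)}{(\beta-\eta u)^2}\dd u\leqslant1,\label{eqB}\\
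 \alpha\int_0^1(1-s)e^{\eta s}\dd s\leqslant\int_0^1\frac{1-u}{\beta-\eta u}\dd u .\label{eqC}
\end{gather}
\end{lemma}

\begin{proof}
If $\lambda\leqslant3$, the left side of (\ref{eqA}) is at most
\[
 \frac1e\sum_{n\geqslant0}\frac{3^n}{n!\,(2n+1)(2n+2)}\leqslant\frac1e\Big(\frac12+\frac14+\frac{e^3-4}{30}\Big)<\frac12,
\]
while the right side is at least $\frac12$. Suppose $\lambda>3$. Note that $\lambda=r+2\alpha$ increases with $r$, that $\alpha$ decreases, and that $2\alpha<\frac12$ at $r=2.4$. So $r>2.4$ and $\lambda-\eta=2\alpha+\dot\lambda/2\leqslant1$. Then $\lambda s^2-1\leqslant(\lambda-1)s\leqslant\eta s$ on $[0,1]$, which proves (\ref{eqA}).

Next, $\beta-\eta u=\beta(1-u)+(\beta-\eta)u$ gives $(\beta-\eta u)^2\geqslant4\beta(\beta-\eta)u(1-u)$. So (\ref{eqB}) follows from $2\beta(\beta-\eta)\geqslant\lambda$. This is an equality at $r=0$. For $r>0$ we use $1-v\geqslant1-2v=(\cosh r-1)/\sinh r$ to get
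\[
 \frac{2\beta(\beta-\eta)}{\lambda}=(1-v)(2\alpha+\dot\lambda)\geqslant\frac{r}{\sinh r}+\frac{\sinh r-r}{\sinh r}=1 .
\]

Finally, (\ref{eqC}) is an equality at $r=0$. For $r>0$ and $0<x<\beta$ consider
\[
 \Delta(x)=\int_0^1\frac{1-u}{\beta-xu}\dd u-\alpha\int_0^1(1-s)e^{xs}\dd s=\sum_{n\geqslant0}d_nx^n,\quad
 d_n=\frac{\beta^{-n-1}-\alpha/n!}{(n+1)(n+2)} .
\]
At $x=r$ both terms equal $(1-\alpha)/r$, and both have derivative $(\lambda-2)/r^2$. For the first term, substitute $\beta-ru=\alpha e^{rs}$. Therefore
\[
 \sum_nd_nr^n=\sum_nn\,d_nr^n=0 .
\]
The sequence $\beta^n/n!$ is log-concave and tends to zero, so $\{n:d_n<0\}$ is a finite interval of integers. If it is empty, there is nothing to prove. If it is $\{n_1,\dots,n_2\}$, let $p$ be the affine function which agrees with the convex function $t\mapsto(x/r)^t$ at $n_1-\frac12$ and $n_2+\frac12$. Then
\[
 \Delta(x)=\sum_nd_nr^n\big[(x/r)^n-p(n)\big],
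\]
and every term is nonnegative. Take $x=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The inequality $I\geqslant cI_\gamma$ implies (\ref{eqLSI}) with $C=2/c^2$, see \cite{L99} or \cite[Section 8.5]{BGL}. In view of Lemma \ref{lemKS}, only the first inequality in (\ref{eqIso}) needs proof. Suppose it fails. We reach a contradiction in three steps.

\medskip
{\bf Step 1}. \emph{Choice of the set.} The function $U$ is smooth and positive on $(0,1)$, symmetric about $\frac12$, and tends to $0$ at the endpoints. For small $\varepsilon>0$,
\[
 0<c:=\inf_{0<u<1}\frac{I(u)+\varepsilon}{U(u)}<\frac{\rho-K}{2\sqrt\rho},
\]
and the infimum is attained at some $v\in(0,\frac12]$.

The decreasing function $\sigma\mapsto(1-K\sigma^2)/(2\sigma)$ equals $(\rho-K)/(2\sqrt\rho)$ at $\sigma=\rho^{-1/2}$. So it takes the value $c$ at some $\sigma>\rho^{-1/2}$, with $K\sigma^2<1$. Dividing the distance by $\sigma$ multiplies $I,c,\varepsilon$ by $\sigma$, and $K,\rho$ by $\sigma^2$. We may thus assume
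\begin{equation}\label{eqNorm}
 0\leqslant K<1,\qquad c=\frac{1-K}{2},\qquad\rho>1 .
\end{equation}

Let $A$ and $H$ be given by Lemma \ref{lemHK} for this $v$, and put $P=I(v)$. By (\ref{eqHK1}), $P>0$. We claim that
\begin{equation}\label{eqPH}
 P\leqslant c\,U(v),\qquad H=c\,U'(v).
\end{equation}
The first assertion is clear. The function $cU-\varepsilon$ touches $I$ from below at $v$, so
\[
 I(u)\geqslant P+cU'(v)(u-v)-O\big((u-v)^2\big).
\]
Let $F(t)=\mu\{d(\cdot,A)\leqslant t\}$. By (\ref{eqHK1}),
\[
 0\leqslant F(t)-v\leqslant Pt+\tfrac12PHt^2+O(t^3).
\]
On the other hand, $F$ is nondecreasing, and its lower right derivative is at least $I(F)$ for small $t$. So $F(t)-v\geqslant\int_0^tI(F(s))\dd s$. This gives first $F(t)=v+Pt+O(t^2)$, and then
\[
 F(t)-v\geqslant Pt+\tfrac12P\,cU'(v)t^2-O(t^3).
\]
Hence $H\geqslant cU'(v)$. The same argument for $A^c$, at the touching point $1-v$, gives $-H\geqslant cU'(1-v)=-cU'(v)$. This proves (\ref{eqPH}).

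Let $Z_+$ be $d(\cdot,A)/\ell$ under $\mu$ conditioned on $A^c$, and let $Z_-$ be $d(\cdot,A^c)/\ell$ under $\mu$ conditioned on $A$. By Lemma \ref{lemHK}, (\ref{eqU}), (\ref{eqNorm}) and (\ref{eqPH}), we have $\mathbb{P}(Z_\pm\leqslant t)\leqslant\int_0^tg_\pm(s)\dd s$, where
\[
 g_+(s)=(1-K)\,\alpha\,e^{(1-K)\eta s+K\lambda s^2},\qquad
 g_-(s)=(1-K)\,\beta\,e^{-(1-K)\eta s+K\lambda s^2}.
\]
Lemma \ref{lemKS} and (\ref{eqNorm}) give
\begin{equation}\label{eqContra}
 \mathbb{E}Z_++\mathbb{E}Z_-=G(A)/\ell\leqslant\rho^{-1/2}<1 .
\end{equation}

\medskip
{\bf Step 2}. \emph{The large side.} By $1-K\leqslant e^{-K}$ and the convexity of the exponential,
\[
 g_+(s)\leqslant\alpha\big[(1-K)e^{\eta s}+Ke^{\lambda s^2-1}\big].
\]
Together with (\ref{eqA}), this yields
\begin{equation}\label{eqOuter}
 \mathbb{E}Z_+\geqslant\int_0^1\mathbb{P}(Z_+>t)\dd t\geqslant1-\int_0^1(1-s)g_+(s)\dd s\geqslant1-\alpha\int_0^1(1-s)e^{\eta s}\dd s .
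\end{equation}

\medskip
{\bf Step 3}. \emph{The small side.} Since $\eta<\beta$, we have $\int_0^\infty g_->1$. Choose $a$ with $\int_0^ag_-=1$. Let $q:[0,1]\to[0,a]$ be the quantile function of the density $g_-\mathbf{1}_{[0,a]}$, let $M$ be its mean, and put $J=g_-\circ q=1/q'$. Then
\[
 \mathbb{E}Z_-\geqslant M=\int_0^1q(u)\dd u=\int_0^1\frac{1-u}{J(u)}\dd u .
\]
We have $J(0)=(1-K)\beta$ and $J'=(\log g_-)'\circ q=-(1-K)\eta+2K\lambda q$. As $q$ is increasing, $\int_0^uq\leqslant Mu$. Hence
\[
 J(u)\leqslant(1-K)(\beta-\eta u)+2K\lambda Mu .
\]
Denote the right side of (\ref{eqC}) by $M_0$. The Cauchy-Schwarz inequality and (\ref{eqB}) give
\[
 M_0^2\leqslant M\int_0^1\frac{(1-u)J(u)}{(\beta-\eta u)^2}\dd u\leqslant(1-K)MM_0+KM^2 ,
\]
which forces $M\geqslant M_0$. So $\mathbb{E}Z_-\geqslant M_0$. Adding (\ref{eqOuter}) and using (\ref{eqC}), we obtain $\mathbb{E}Z_++\mathbb{E}Z_-\geqslant1$. This contradicts (\ref{eqContra}).
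\end{proof}

\section{Proof of Proposition \ref{propSharp}}\label{secSharp}

Fix $\rho>K\geqslant0$. For large $T$, let $\mu_T$ be the probability measure on $\R$ with density proportional to $e^{-V}$, where
\[
 V(x)=\frac{\rho+K}{2}\,Tx-\frac K2x^2+N\big((-x)_+^3+(x-T)_+^3\big).
\]
Then $V\in C^2(\R)$ and $V''\geqslant-K$. On $[0,T]$ we have $V(x)\geqslant\rho Tx/2\geqslant\rho x^2/2$. We choose $N=N(T)$ so large that
\begin{equation}\label{eqV}
 V(x)\geqslant\frac\rho2\max\{T|x|,x^2\}-1,\qquad x\in\R .
\end{equation}
Below, $B$ denotes constants depending only on $\rho$ and $K$.

\begin{proof}
{\bf Step 1}. \emph{$\mu_T$ satisfies $\WH(\rho-o(1))$ as $T\to\infty$.} We have $1/(BT)\leqslant\int e^{-V}\dd x\leqslant B/T$ and $\mu_T|x|\leqslant B/T$. Let $f$ be $1$-Lipschitz and $g=f-\mu_Tf$. Then $|g(x)|\leqslant|x|+B/T$.

If $|\tau|\leqslant\rho T/4$, the linear bound in (\ref{eqV}) gives
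\[
 \mu_Te^{\tau g}\leqslant1+\frac{\tau^2}2\,\mu_T\big(g^2e^{|\tau g|}\big)\leqslant1+\frac{B\tau^2}{T^2}.
\]
If $|\tau|\geqslant\rho T/4$, the quadratic bound gives, uniformly in $f$ and $\tau$,
\[
 \mu_Te^{\tau g}\leqslant BT\exp\Big(\frac{B|\tau|}{T}+\frac{\tau^2}{2\rho}\Big)\leqslant\exp\Big((1+o(1))\frac{\tau^2}{2\rho}\Big).
\]

\medskip
{\bf Step 2}. \emph{A test function.} Fix $\chi\in C_c^\infty((-1,0))$ with $\int\chi^2\dd x=1$. Let $f$ be the multiple of $\chi(x-T)e^{V(x)/2}$ with $\mu_Tf^2=1$. On $[T-1,T]$ we have $V=\rho T^2/2+O(T)$ and $V'=(\rho-K)T/2+O(1)$. Therefore
\[
 \mathrm{Ent}(f^2)=\frac{\rho T^2}{2}+O(T),\qquad\mathcal{E}[f]=\frac{(\rho-K)^2T^2}{16}+O(T),
\]
and the ratio tends to $8\rho/(\rho-K)^2$.

Now run this construction with $\rho'>\rho$ in place of $\rho$. For large $T$ the measures satisfy $\WH(\rho)$. Letting $\rho'\downarrow\rho$ shows that the log-Sobolev constant in Theorem \ref{thmMain} is optimal. A larger constant in (\ref{eqIso}) would give a smaller log-Sobolev constant, so that one is optimal too.
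\end{proof}

\section{Proof of Theorem \ref{thmBrenier}}\label{secBrenier}

Put $w(y)=y/\sqrt{1+y}=\sqrt{1+y}-1/\sqrt{1+y}$. This function is increasing and concave, with $w(0)=0$ and $w'(0)=1$. So $D$ is convex and $\mu$ is log-concave. Under $\mu$, the variable $y$ has density $ye^{-y^2/2}$, and given $y$ the variable $x$ is uniform on $(-w(y),w(y))$. Hence $\mu$ is the image of $\gamma_2$ under the continuous map
\[
 (R\cos\theta,R\sin\theta)\longmapsto\Big(w(R)\Big(\frac{2|\theta|}{\pi}-1\Big),\,R\Big),\qquad|\theta|\leqslant\pi .
\]
Its differential has norm at most $\sqrt{2+4/\pi^2}<2$ almost everywhere.

It remains to treat the Brenier map. If it were Lipschitz, its dual potential would nearly solve the eikonal equation $|\nabla\Psi|=y$. This equation flattens $\Psi$ in the variable $x$ as $\log y$ grows, against uniform convexity.

\begin{proof}
Both densities are smooth and positive on open convex sets. By Cordero-Erausquin and Figalli \cite{CF}, the Brenier map is a smooth diffeomorphism from $\R^2$ onto $D$. Its inverse is $\nabla\Psi$ for a smooth convex function $\Psi$ on $D$, which is even in $x$ by uniqueness. Suppose the Brenier map is $\Lambda$-Lipschitz, with $\Lambda\geqslant1$. Then
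\begin{equation}\label{eqConv}
 \mathrm{Hess}(\Psi)\geqslant\Lambda^{-1}\mathrm{Id}.
\end{equation}
Set $\xi=|\nabla\Psi|^2/2$. For large $Y$, put $Y'=e^{17\Lambda}Y$ and $a=w(Y)/3$, and let $Q=[a,2a]\times[Y,Y']\subset D$.

\medskip
{\bf Step 1}. \emph{Two bounds on $\xi$.} By the change of variables formula and (\ref{eqConv}),
\[
 \tfrac12\sqrt{1+y}\,e^{-y^2/2}=\frac{e^{-\xi}}{2\pi}\det\mathrm{Hess}(\Psi)\geqslant\frac{e^{-\xi}}{2\pi\Lambda^2}.
\]
Thus $\xi\geqslant y^2/2-\delta(y)$, where $\delta(y)=\log(\pi\Lambda^2\sqrt{1+y})$. On the axis $x=0$ we have $\partial_x\Psi=0$, and $\partial_y\Psi>0$ for large $y$ by (\ref{eqConv}). So for large $y$
\begin{equation}\label{eqAxis}
 \partial_y\Psi(0,y)\geqslant\sqrt{y^2-2\delta(y)}\geqslant y-\frac{2\delta(y)}{y}.
\end{equation}

For an upper bound, let $\zeta=(\xi-y^2/2)_+$. Since $\nabla\Psi$ pushes $\mu$ to $\gamma_2$, we have $\mu(\xi>t)=e^{-t}$. On the layer $k\leqslant y^2/2<k+1$, the density of $\mu$ is at least $e^{-k-1}/2$. The part of this layer where $\zeta>t$ therefore has area at most $2e^{k+1}\mu(\xi>k+t)=2e^{1-t}$. At most $Y'^2$ layers meet $Q$. Integrating in $t$ gives
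\[
 \int_Q(\zeta-2\log Y')_+\dd x\dd y\leqslant2e .
\]
Consequently the function $h(y)=\frac1a\int_a^{2a}\zeta(x,y)\dd x+2\delta(y)$ satisfies
\begin{equation}\label{eqErr}
 \int_Y^{Y'}\frac{h(y)}{y}\dd y=O(\log Y)\qquad\text{as }Y\to\infty .
\end{equation}

\medskip
{\bf Step 2}. \emph{A Riccati inequality.} For $Y\leqslant y\leqslant Y'$ define
\[
 u(y)=\frac1a\int_a^{2a}\big(\Psi(x,y)-\Psi(0,y)\big)\dd x .
\]
By (\ref{eqConv}) and evenness, $u\geqslant a^2/(2\Lambda)$. By convexity, $\partial_x\Psi(x,y)\geqslant(\Psi(x,y)-\Psi(0,y))/(2a)$ on $Q$. So the mean of $(\partial_x\Psi)^2$ over $x\in[a,2a]$ is at least $u^2/(4a^2)$. Moreover,
\[
 \partial_y\Psi\leqslant\frac{y^2+(\partial_y\Psi)^2}{2y}\leqslant y+\frac{\zeta}{y}-\frac{(\partial_x\Psi)^2}{2y}.
\]
We average this in $x$ and subtract (\ref{eqAxis}) to obtain $yu'\leqslant h-u^2/(8a^2)$. Hence
\[
 \Big(\frac{a^2}{u}\Big)'\geqslant\frac{1}{8y}-\frac{4\Lambda^2}{a^2}\cdot\frac{h(y)}{y}.
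\]
Integrating from $Y$ to $Y'$ and using (\ref{eqErr}),
\[
 2\Lambda\geqslant\frac{a^2}{u(Y')}\geqslant\frac{17\Lambda}{8}-O\Big(\frac{\log Y}{a^2}\Big).
\]
Since $a^2\sim Y/9$, this is false for large $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry, M. \'Emery, Diffusions hypercontractives, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123 (1985), 177--206.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, Analysis and Geometry of Markov Diffusion Operators, Springer, 2014.

\bibitem{BL} D. Bakry, M. Ledoux, L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, Invent. Math. 123 (1996), 259--281.

\bibitem{Biz} P. Bizeul, On the log-Sobolev constant of log-concave vectors, arXiv:2306.12997.

\bibitem{BG} S. G. Bobkov, F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, J. Funct. Anal. 163 (1999), 1--28.

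\bibitem{Caf} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CGW} P. Cattiaux, A. Guillin, L. Wu, A note on Talagrand's transportation inequality and logarithmic Sobolev inequality, Probab. Theory Related Fields 148 (2010), 285--304.

\bibitem{CF} D. Cordero-Erausquin, A. Figalli, Regularity of monotone transport maps between unbounded domains, Discrete Contin. Dyn. Syst. 39 (2019), 7101--7112.

\bibitem{GRS} N. Gozlan, C. Roberto, P.-M. Samson, From concentration to logarithmic Sobolev and Poincar\'e inequalities, J. Funct. Anal. 260 (2011), 1491--1522.

\bibitem{Gw} M. Gwozdz, Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets, arXiv:2608.15906.

\bibitem{KS} M. Kearns, L. Saul, Large deviation methods for approximate probabilistic inference, Proc. 14th Conf. on Uncertainty in Artificial Intelligence (1998), 311--319.

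\bibitem{L99} M. Ledoux, Concentration of measure and logarithmic Sobolev inequalities, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709 (1999), 120--216.

\bibitem{L11} M. Ledoux, From concentration to isoperimetry: semigroup proofs, Contemp. Math. 545 (2011), 155--166.

\bibitem{Liu} Y. Liu, A link between the log-Sobolev inequality and Lyapunov condition, Potential Anal. 44 (2016), 629--637.

\bibitem{M09} E. Milman, On the role of convexity in isoperimetry, spectral gap and concentration, Invent. Math. 177 (2009), 1--43.

\bibitem{M10} E. Milman, Isoperimetric and concentration inequalities: equivalence under curvature lower bound, Duke Math. J. 154 (2010), 207--239.

\bibitem{M12} E. Milman, Properties of isoperimetric, functional and transport-entropy inequalities via concentration, Probab. Theory Related Fields 152 (2012), 475--507.

\bibitem{M15} E. Milman, Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition, J. Eur. Math. Soc. 17 (2015), 1041--1078.

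\bibitem{Morgan} F. Morgan, Manifolds with density, Notices Amer. Math. Soc. 52 (2005), 853--858.

\bibitem{OAI} OpenAI, A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures, preprint (2026), github.com/openai/math.

\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Wang} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, Probab. Theory Related Fields 109 (1997), 417--424.

\end{thebibliography}

\end{document}
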